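\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,setspace,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\boldc}{\boldsymbol{c}}

\title{Large Bug Bounty Schemes without\\ Poisson Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A bug bounty scheme pays the first outsider who reports a flaw in a system. Gersbach, Mamageishvili, and Pitsuwan model such a scheme as a contest with private search costs and determine its limit as the crowd grows: the probability of finding the bug tends to one if and only if costs can be arbitrarily small. We give a short proof of this theorem. First, one integral yields the equilibrium. Second, the size of the crowd cancels exactly from the equilibrium conditions, so that the probability of success is a fixed continuous function of the participation threshold. The theorem follows by evaluating this function at the lowest cost. The same function shows from which side the limit is approached. We also correct the original statement on uniqueness and show that the correction leaves the limit theorem intact.
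\end{abstract}

\onehalfspacing

\section{Introduction}

An organization that offers a bounty for bugs has to decide how many people to invite. A larger crowd contains more potential finders, but each of them is less likely to be paid and is therefore less willing to look. Does an unlimited crowd find the bug for sure?

\citet{gmp}, henceforth GMP, answer this question in a contest with binary participation, in the tradition of \citet{ghosh} and \citet{sarne}. If search costs can be arbitrarily small, the expected number of searchers diverges and success becomes certain. Otherwise that number has a finite limit, which they identify, and the bug survives with positive probability. We refer to this result, their Propositions 7 and 8, as the \textit{main theorem}. It reappears as Proposition 4 of \citet{crowdsearch} and, for several bugs, as Lemma 5 of \citet{artificial}. \citet{moreno} study a related limit for auctions with private entry costs.

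GMP reach the equilibrium by evaluating nested binomial sums, and they reach the limit by a Poisson approximation. The second step is delicate because the expected number of searchers is not known in advance to converge. \citet{ghosh} face the same issue in their model and handle it with uniform convergence and subsequences.

Our proof avoids the issue. The equilibrium is described by two equations, and after one logarithm both are linear in the size of the crowd. Dividing one by the other removes that size altogether. The closest precedent we know is the volunteer's dilemma \citep{diekmann}, where the indifference condition expresses the probability that nobody volunteers in terms of the individual probability alone \citep[Section 4.8]{osborne}.

The results are as follows. First, we derive the equilibrium from the rules of the game. Second, we prove an identity between the threshold and the probability of success that is the same for every crowd size. Third, we deduce the main theorem, together with GMP's rates of convergence. These three steps make up the whole proof, and they use only elementary calculus. Fourth, we recover from the identity the known conditions for success to rise or fall in large crowds. Lastly, we repair GMP's claim that there are no asymmetric equilibria.

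Section~\ref{sec:model} recalls the model, and Section~\ref{sec:analysis} presents the three steps. Section~\ref{sec:ext} contains the two further results. Section~\ref{sec:discuss} compares the proofs, and Section~\ref{sec:conclusion} closes. All proofs are given in the Appendix.

\section{Model} \label{sec:model}

The model is that of GMP. Each of $n \geq 2$ agents privately observes a search cost. Costs are independent draws from a continuous distribution function $F$ with support $[\lc,\uc]$, where $0 \leq \lc < \uc \leq \infty$. We regard $F$ as defined on the whole real line. The agents decide simultaneously whether to search. One who searches pays her cost and finds the bug with probability $q \in (0,1]$, at a time that is uniform on $[0,T]$. Search outcomes are independent of each other and of the costs. The first finder receives the prize $V > 0$, and an agent who stays out gets zero. Like GMP, we assume throughout that
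\begin{equation} \label{eq:standing}
\lc < qV,
\end{equation}
since otherwise almost no type searches.

Equilibrium means Bayes Nash equilibrium. An agent uses \textit{threshold} $\hat c \in \mathbb{R}$ if she searches at costs below $\hat c$ and stays out at costs above it. We do not distinguish strategies that differ only at $\hat c$. Thresholds outside the support describe agents who never or always search.

\section{Equilibrium Analysis} \label{sec:analysis}

We find the equilibrium, eliminate $n$ from it, and then let $n$ grow, holding $F$, $q$, and $V$ fixed.

\subsection{Equilibrium Characterization}

A standard way to compute the chance of winning a race is to condition on one's own finishing time. Against thresholds $\hat{\boldc}_{-i} = (\hat c_j)_{j \neq i}$, and against a common threshold $c$, this gives the winning probabilities
\begin{equation} \label{eq:psi}
\Psi(\hat{\boldc}_{-i}) \equiv \int_0^q \prod_{j \neq i} \bigl(1 - tF(\hat c_j)\bigr)\,\mathrm{d}t,
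\qquad
\Phi(c,n) \equiv \int_0^q \bigl(1 - tF(c)\bigr)^{n-1}\,\mathrm{d}t.
\end{equation}

\begin{proposition} \label{prop:eqm}
The equilibria are the threshold profiles given by the solutions of
\begin{equation} \label{eq:system}
c_i^* = V\Psi(\boldc^*_{-i}), \qquad i = 1,\dots,n.
\end{equation}
Exactly one equilibrium is symmetric. Its threshold $c_n$ is the unique solution of $c = V\Phi(c,n)$. We have $c_n > \lc$, and $c_n < \uc$ if and only if $V\frac{1-(1-q)^n}{n} < \uc$. The probability $P_n$ that the bug is found in this equilibrium satisfies
\begin{equation} \label{eq:two}
1 - P_n = \bigl(1 - qF(c_n)\bigr)^n \qquad \text{and} \qquad VP_n = n\,c_nF(c_n).
\end{equation}
\end{proposition}

\subsection{Probability of Success}

By \eqref{eq:two}, both $\ln(1-P_n)$ and $P_n$ are $n$ times a function of $c_n$. This suggests looking at their ratio. Define $h:[0,1] \to [0,1]$ by
\begin{equation} \label{eq:h}
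h(x) \equiv \int_0^1 (1-x)^s\,\mathrm{d}s, \qquad \text{so that} \qquad h(x) = \frac{x}{-\ln(1-x)} \quad \text{for } 0 < x < 1.
\end{equation}
The integral shows that $h$ is continuous and strictly decreasing, from $h(0) = 1$ to $h(1) = 0$. Hence $h$ has a continuous inverse on $[0,1]$.

\begin{proposition} \label{prop:identity}
For every $n$,
\begin{equation} \label{eq:identity}
h(P_n) = \frac{c_n}{qV}\, h\bigl(qF(c_n)\bigr).
\end{equation}
\end{proposition}

Thus an observer who knows the equilibrium threshold can compute the probability of success without knowing how many agents were invited.

\subsection{Large Contests}

We now state the main theorem. Parts (i)--(iii) are GMP's Propositions 7 and 8, and part (iv) is their Proposition 9.

\begin{proposition}[Main theorem] \label{prop:main}
Let $n \to \infty$.
\begin{itemize}
\item[(i)] $c_n \to \lc$.
\item[(ii)] If $\lc = 0$, then $nF(c_n) \to \infty$ and $P_n \to 1$.
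\item[(iii)] If $\lc > 0$, then $\lc = V\frac{1-e^{-q\kappa}}{\kappa}$ has exactly one solution $\kappa > 0$, and
\[
nF(c_n) \to \kappa, \qquad P_n \to 1 - e^{-q\kappa}.
\]
\item[(iv)] $c_nF(c_n) \in \Theta(n^{-1})$. If $\lc > 0$, then also $F(c_n) \in \Theta(n^{-1})$.
\end{itemize}
\end{proposition}

The reason can be seen in \eqref{eq:identity}. As the threshold falls to $\lc$, the last factor tends to $h(0) = 1$, and so
\begin{equation} \label{eq:limit}
P_n \to P_\infty \equiv h^{-1}\!\left(\frac{\lc}{qV}\right).
\end{equation}
Parts (ii) and (iii) are two readings of this one formula.

\begin{example}
Let $V = 1$ and $q = 1/2$, with costs uniform on $[1/4,5/4]$. GMP report $c_{10} \approx 0.3780$ and $P_{10} \approx 0.4839$. Both sides of \eqref{eq:identity} are then about $0.73$. In the limit $h(P_\infty) = 1/2$, which gives their value $P_\infty \approx 0.797$. \qed
\end{example}

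\section{Extensions} \label{sec:ext}

Proposition~\ref{prop:main} does not depend on this section. Here we assume that $F$ has a finite derivative $f$ on $(\lc,\uc)$, as GMP do throughout.

\subsection{Tail Behavior}

By \eqref{eq:identity}, crowd sizes are ranked by the value of $c\,h(qF(c))$ at their thresholds, with lower values giving higher success. One derivative of this function proves the next result, which is Proposition 5 of \citet{crowdsearch}.

\begin{proposition} \label{prop:tail}
If $\limsup_{c \downarrow \lc} cf(c) < 2/q$, then $P_{n+1} > P_n$ for all large $n$. If $\liminf_{c \downarrow \lc} cf(c) > 2/q$, then $P_{n+1} < P_n$ for all large $n$.
\end{proposition}

GMP's Proposition 10 is a special case, because its hypothesis $\liminf_{c \downarrow \lc} F(c)/(cf(c)) > 0$ forces $cf(c) \to 0$.

\subsection{Asymmetric Equilibria}

To exclude asymmetric equilibria, GMP use the following condition.

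\begin{assumption} \label{ass:slope}
$V\,|\partial\Psi/\partial\hat c_j| \neq 1$ on $[\lc,\uc]^{n-1}$ for all $j \neq i$.
\end{assumption}

Their Proposition 3 says that the equilibrium is unique under Assumption~\ref{ass:slope}, condition \eqref{eq:standing}, and $V\frac{1-(1-q)^n}{n} < \uc$. Their proof treats only interior thresholds, and for a single value of $n$ the statement can fail.

\begin{example} \label{ex:corner}
Let $n = 2$ and $q = V = 1$, with costs uniform on $[3/5,4/5]$. Then $\Psi(c) = 1 - F(c)/2$ has slope $-5/2$ on the support, and all three conditions hold. Yet it is an equilibrium for agent 1 always to search and for agent 2 never to search. Agent 1 collects $1 > 4/5$, while agent 2 would expect only $1/2 < 3/5$. \qed
\end{example}

\begin{proposition} \label{prop:unique}
\leavevmode
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:slope}, every solution of \eqref{eq:system} in $[\lc,\uc]^n$ is symmetric.
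\item[(ii)] If $Vq^2f < 2$ on $(\lc,\uc)$, then for every $n$ the symmetric equilibrium is the only equilibrium.
\item[(iii)] If Assumption~\ref{ass:slope} holds for infinitely many $n$, then $Vq^2f < 2$ on $(\lc,\uc)$.
\end{itemize}
\end{proposition}

Part (i) is what GMP's argument establishes. By (ii) and (iii), if their assumption is maintained as the crowd grows, then the equilibrium is indeed unique. In that case Proposition~\ref{prop:main} describes all equilibria.

\section{Discussions} \label{sec:discuss}

GMP derive the symmetric equilibrium by applying a binomial identity three times, differentiating a quotient, and signing the derivative with Bernoulli's inequality. In \eqref{eq:psi}, monotonicity is visible in the integrand, and the closed form takes one integration.

For the limit, they give separate proofs for $\lc = 0$ and $\lc > 0$. In the second case they bound $nF(c_n)$, rule out convergence to zero by L'H\^{o}pital's rule, and compare two power series to show that $(1-qF(c_n))^n - e^{-qnF(c_n)} \to 0$. Proposition~\ref{prop:identity} replaces all of these steps. One could shorten their route with subsequences or with an error bound for the Poisson approximation, but one would still have to take a limit in which $n$ and $c_n$ move together. In \eqref{eq:identity} only $c_n$ moves. We need no error estimate, no subsequence, and not even the limit $(1-a/n)^n \to e^{-a}$.

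Several ingredients remain GMP's: the equations \eqref{eq:two}, the argument that $c_n \to \lc$, and the use of the mean value theorem in Proposition~\ref{prop:unique}. Their proof also ends by inverting $(1-e^{-z})/z$, which equals $h(1-e^{-z})$. Lemma 3 of \citet{artificial} explains the relation $P_n = nF(c_n)\Phi(c_n,n)$ by symmetry. What we add is the exact identity \eqref{eq:identity} and its use. It does not appear in GMP or in the main-text treatments of the limit in \citet{crowdsearch} and \citet{artificial}. We have not examined the appendices of those two later papers.

\section{Conclusion} \label{sec:conclusion}

In this contest, the equilibrium threshold alone determines the probability of success. Questions about a growing crowd therefore become questions about one function near the lowest cost. Its value there gives the limit, and its slope gives the direction of approach. It would be interesting to know which other prize rules allow the crowd size to be eliminated in the same way.

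\singlespacing
\onehalfspacing
\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:eqm}]
Choose the unit of time so that $T = q$. A searching agent then finds the bug by time $t \in [0,q]$ with probability $t$. Fix any strategies of the rivals of agent $i$, and let $y_j$ be the probability that rival $j$ searches. If $i$ finds the bug at time $t$, she is first with probability $\prod_{j \neq i}(1 - ty_j)$. Whatever her cost, her expected reward from searching is therefore
\[
V\int_0^q \prod_{j \neq i}(1 - ty_j)\,\mathrm{d}t,
\]
and her best response is to use this number as a threshold. Under threshold strategies $y_j = F(\hat c_j)$, which gives \eqref{eq:system}.

Symmetric equilibria thus correspond to zeros of $c - V\Phi(c,n)$. By \eqref{eq:psi}, this function is continuous and strictly increasing on $\mathbb{R}$. It equals $\lc - qV < 0$ at $\lc$ and is nonnegative at $qV$. So it has exactly one zero $c_n$, and $c_n > \lc$.

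Each agent independently finds the bug with probability $qF(c_n)$, which is the first equation in \eqref{eq:two}. Integration gives
\[
nF(c)\,\Phi(c,n) = 1 - \bigl(1 - qF(c)\bigr)^n.
\]
At $c = c_n$, where $\Phi = c_n/V$, this is the second equation. At $c = \uc$ it gives the criterion for $c_n < \uc$, since that inequality is equivalent to $V\Phi(\uc,n) < \uc$. (If $\uc = \infty$, both hold trivially.)
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Let $x = qF(c_n) \in (0,1]$. If $x = 1$, then $P_n = 1$ and both sides of \eqref{eq:identity} vanish. Otherwise, using the two equations in \eqref{eq:two} in turn,
\[
h(P_n) = \frac{P_n}{-n\ln(1-x)} = \frac{P_n}{nx}\,h(x) = \frac{c_n}{qV}\,h(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $c > \lc$, so that $cF(c) > 0$. If $c_n \geq c$, then \eqref{eq:two} gives $n\,cF(c) \leq V$, which fails for large $n$. Since $c_n > \lc$, this proves (i).

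As $F$, $h$, and $h^{-1}$ are continuous, \eqref{eq:identity} and \eqref{eq:two} now give
\[
P_n \to P_\infty = h^{-1}\!\left(\frac{\lc}{qV}\right) > 0,
\qquad
nF(c_n) = \frac{VP_n}{c_n} \to \frac{VP_\infty}{\lc} \in (0,\infty].
\]
For $\lc = 0$ these limits are $1$ and $\infty$, which is (ii). For $\lc > 0$ we have $0 < P_\infty < 1$. By \eqref{eq:h}, the equation in (iii) reads $h(1 - e^{-q\kappa}) = \lc/(qV)$, that is, $1 - e^{-q\kappa} = P_\infty$. It therefore has exactly one solution $\kappa > 0$, and $\kappa = V(1-e^{-q\kappa})/\lc = VP_\infty/\lc$. This proves (iii). Part (iv) follows from $n\,c_nF(c_n) \to VP_\infty > 0$ and from (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By \eqref{eq:psi}, $\Phi(c,n+1) < \Phi(c,n)$ for $c > \lc$. Hence $c_n$ decreases strictly, and its limit is $\lc$. Let $G(c) = c\,h(qF(c))$, so that
\[
G'(c) = h(qF(c)) + q\,cf(c)\,h'(qF(c)).
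\]
As $x \downarrow 0$, we have $h(x) \to 1$ and $h'(x) = -\int_0^1 s(1-x)^{s-1}\,\mathrm{d}s \to -1/2$. Under the first hypothesis, $G' > 0$ on some interval $(\lc,\lc+\varepsilon)$. Then $h(P_n) = G(c_n)/(qV)$ is eventually strictly decreasing, so $P_n$ is eventually strictly increasing. Under the second hypothesis, $G' < 0$ on such an interval and the conclusion is reversed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that a solution of \eqref{eq:system} has $c_i^* > c_j^*$. Subtracting the two equations gives
\[
c_i^* - c_j^* = VA\,\bigl(F(c_i^*) - F(c_j^*)\bigr),
\qquad
A \equiv \int_0^q t\prod_{k \neq i,j}\bigl(1 - tF(c_k^*)\bigr)\,\mathrm{d}t \leq \frac{q^2}{2}.
\]
Thus $F(c_i^*) > F(c_j^*)$, and $[c_j^*,c_i^*]$ meets the support in an interval $[a,b]$ with $a < b$. The mean value theorem gives $\xi \in (a,b)$ with
\[
VAf(\xi) = \frac{c_i^* - c_j^*}{b-a} \geq 1.
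\]
This is impossible if $Vq^2f < 2$, which proves (ii). If all thresholds lie in the support, then $VAf(\xi) = 1$. But $Af(\xi)$ is $|\partial\Psi/\partial\hat c_j|$ at $\hat c_j = \xi$, with the other arguments equal to $c_k^*$. This contradicts Assumption~\ref{ass:slope} and proves (i).

For (iii), suppose that $Vq^2f(\xi) \geq 2$ for some $\xi \in (\lc,\uc)$. Set $\hat c_j = \xi$ and set the other $n-2$ arguments of $\Psi$ equal to $z \in [\lc,\xi]$. Then
\[
V\left|\frac{\partial\Psi}{\partial\hat c_j}\right| = Vf(\xi)\int_0^q t\bigl(1 - tF(z)\bigr)^{n-2}\,\mathrm{d}t.
\]
This expression is continuous in $z$ and is at least $1$ at $z = \lc$. At $z = \xi$ it tends to $0$ as $n \to \infty$, because $F(\xi) > 0$. For every large $n$ it therefore equals $1$ at some $z$, so Assumption~\ref{ass:slope} holds for only finitely many $n$.
\end{proof}

\end{document}
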